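\documentclass[11pt]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\av}[1]{\langle #1\rangle}

\allowdisplaybreaks

\title{The macroscopic limit of nematically aligning\\ self-propelled particles by parity splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Degond and Merino-Aceituno which derives a cross-diffusion system from a kinetic model of self-propelled particles with nematic alignment, in any dimension $d\geq 2$. We split the distribution function into its even and odd parts in the orientation. Poincar\'e's inequality identifies the limit of the rescaled odd part, and two exact moment identities then yield the system. The proof needs no Hilbert expansion and no linearisation of the collision operator. As in the original theorem, convergence of the kinetic solutions is assumed. We also correct three points in the original statement. In particular, the term of the direction equation which is quadratic in the density gradient has coefficient zero.
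\end{abstract}

\section{Introduction}

In the Vicsek model \cite{Vicsek}, particles travel at constant speed and, up to noise, turn towards the average orientation of their neighbours. In its nematic version \cite{Ginelli}, they turn towards the average axis of their neighbours and may run along it either way. A continuum description of such a system requires equations for the density $\rho$ and for the mean direction $u$. The second equation is the harder one to obtain, because no conservation law is attached to $u$.

For the Vicsek model, Degond and Motsch \cite{DMo} resolved this difficulty with the Generalised Collision Invariants (GCI). The GCI for nematic alignment was found in Ref.~\cite{DFMT} in dimension $4$. Degond and Merino-Aceituno \cite{DM} extended it to all dimensions and showed formally that the nematic model leads to a cross-diffusion system under parabolic scaling. Their theorem is the subject of this paper.

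The proof in Ref.~\cite{DM}, which is the only one we know of, is a Hilbert expansion to second order. It classifies the GCI, computes the variation of the mean direction, and determines the range and the kernel of the linearised collision operator. It then shows that neither this kernel nor the second variation of the collision operator affects the limit. A long tensor computation gives the coefficients.

Our proof rests on the following observation. The collision operator is nonlinear only through the mean direction, and the mean direction depends only on the part of the distribution which is even in the orientation. On the odd part, the operator is therefore linear, and it is invertible by Poincar\'e's inequality. On the even part, nothing has to be inverted: we test against $1$ and against the GCI of the exact mean direction, and the collision term vanishes for every value of the scaling parameter. This replaces all the steps listed above except the computation of the coefficients. We reduce that computation to a table of five lines, by writing the odd corrector as a linear expression in $\rho$. Finally, a single elliptic problem on a sphere provides all the auxiliary functions.

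Several ingredients are borrowed. The GCI, the form of the corrector and the use of parity to discard angular integrals come from Refs.~\cite{DMo,DFMT,DM}. Splitting a kinetic equation into even and odd parts is classical in linear transport theory; see e.g.\ Ref.~\cite{JPT}. Taking moments against the GCI of the exact solution goes back to Ref.~\cite{DMo}. This was combined with a micro-macro decomposition for polar alignment in Ref.~\cite{DY}, and applied to nematic particles without self-propulsion in Refs.~\cite{DFL,MPWY}. The shift of dimension used in Lemma~\ref{lem:six} is a classical device, familiar from Bochner's relations \cite[Ch.~IV]{SW}.

We prove the theorem of Ref.~\cite{DM} for all dimensions and parameters, with vacuum allowed and with all coefficients computed. Three points of the printed statement have to be corrected: one coefficient, one exponent and one normalisation. They are explained in Section~\ref{sec:comments}. All our references are to the arXiv text.

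Section~\ref{sec:model} recalls the kinetic model. Section~\ref{sec:main} states the theorem and compares it with the original. The proof occupies Section~\ref{sec:proof}, and Section~\ref{sec:summary} concludes.

\section{Modelling framework}
\label{sec:model}

Let $d\geq2$, and let $d\omega$ be the uniform probability measure on $\Sph$. Integrals in $\omega$ are over the whole sphere. For a unit vector $\xi$, put $P_{\xi^\perp}=\Id-\xi\otimes\xi$. The Q-tensor of a distribution of orientations $f\geq 0$ is
\[
Q_f=\int\Big(\omega\otimes\omega-\frac1d\Id\Big)f\,d\omega ,
\]
and its mean direction $u_f$ is a unit leading eigenvector of $Q_f$. We keep the standing assumption of Ref.~\cite{DM} that the leading eigenvalue is simple for the distributions under consideration, wherever their density is positive (see also Remark~\ref{rem:simple}). Then $u_f$ is defined up to a sign, which plays no role. Where $f=0$, any unit vector may be used.

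Let $\nu>0$ be the alignment intensity, $D>0$ the noise intensity and $\kappa=\nu/D$. For $u\in\Sph$, set
\[
M_u(\omega)=\frac1Z\exp\Big(\frac\kappa2(\omega\cdot u)^2\Big),\qquad \int M_u\,d\omega=1 .
\]
The constant $Z$ does not depend on $u$. Define the linear operator
\begin{equation}\label{eq:Gamma}
\Gamma_uf=\Delta_\omega f-\kappa\,\nabla_\omega\cdot\big(f\,P_{\omega^\perp}(u\otimes u)\omega\big)
=\nabla_\omega\cdot\Big(M_u\nabla_\omega\frac f{M_u}\Big).
\end{equation}
The theorem of Ref.~\cite{DM} concerns the parabolically scaled kinetic equation with local interaction
\begin{equation}\label{eq:kin}
\eps^2\partial_tf^\eps+\eps\,\T f^\eps=D\,\Gamma_{u^\eps}f^\eps,
\qquad \T=\omega\cdot\nabla_x,\qquad u^\eps=u_{f^\eps}.
\end{equation}
We take this equation as our starting point. Replacing $(\eps,t)$ by $(\eps/D,t/D)$ reduces it to the case $D=1$, with the same $\kappa$. We assume $D=1$ from now on. For general $D$, the constants in Theorem~\ref{th:main} are divided by $D$.

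\section{The main result: the limit system}
\label{sec:main}

\subsection{Statement of the theorem}

We first introduce the functions from which the coefficients are built. For $m\in\{0,1,2\}$ and $r\in(-1,1)$, let
\[
\mu_m(r)=(1-r^2)^{m+\frac{d-3}2}\exp\Big(\frac{\kappa r^2}2\Big),\qquad V_m(r)=m(\kappa r^2+d+m-2),
\]
and
\begin{equation}\label{eq:Lm}
\begin{split}
L_m\varphi&=\mu_m^{-1}\big((1-r^2)\mu_m\varphi'\big)'-V_m\varphi\\
&=(1-r^2)\varphi''+\big[\kappa(1-r^2)-(d+2m-1)\big]r\varphi'-V_m\varphi .
\end{split}
\end{equation}
Let $h,a,b,c,e,k$ be the smooth solutions on $[-1,1]$ of
\begin{equation}\label{eq:six}
L_1h=r,\quad L_1a=1,\quad L_1b=r^2,\quad L_0c=r,\quad L_2e=r,\quad L_0k=-2e,
\end{equation}
with $c$ and $k$ odd. They are constructed in Lemma~\ref{lem:six}. We write $\av{\cdot}_q$ and $\av{\cdot}_s$ for the averages over $(-1,1)$ with respect to the probability densities proportional to $q=\mu_0$ and $s=|rh|\,\mu_1$. With $r=\cos\theta$, these are the averages of Ref.~\cite{DM}. We also abbreviate
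\[
\tau=\frac{1-r^2}{d+1},\qquad \tilde\varphi=\varphi'+\kappa r\varphi .
\]

Next, we name the derivatives of a density $\rho$ and of a unit vector field $u$. We write $\nabla=\nabla_x$, $(\nabla u)_{ij}=\partial_iu_j$ and $P=P_{u^\perp}$, and we sum over repeated indices. Put
\begin{equation}\label{eq:fields}
\sigma=u\cdot\nabla\rho,\qquad p=P\nabla\rho,\qquad n=(u\cdot\nabla)u,\qquad A=P\nabla u,\qquad \delta=\nabla\cdot u ,
\end{equation}
and $(\nabla\cdot A)_j=\partial_iA_{ij}$. Since $|u|=1$,
\begin{equation}\label{eq:transverse}
\nabla u=A+u\otimes n,\qquad p\cdot u=n\cdot u=0,\qquad Au=A^Tu=0,\qquad \operatorname{tr}A=\delta .
\end{equation}

\begin{theorem}[Macroscopic limit]\label{th:main}
Let $\Omega\subset\R\times\R^d$ be open. Let $f^\eps\geq0$ be classical solutions of \eqref{eq:kin} on $\Omega\times\Sph$ which converge to $f$ in $L^1_{\rm loc}$ as $\eps\to0$.

(i) We have $f=\rho M_u$ almost everywhere, with $\rho(t,x)\geq0$ and $u(t,x)\in\Sph$.

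(ii) Assume moreover that $f^\eps$, $\partial_tf^\eps$ and $\nabla f^\eps$ converge in $L^2(\Sph)$, locally uniformly on $\Omega$, and that $\rho$ and $u$ are of class $C^2$. Then $|u|=1$ and
\begin{gather}
\partial_t\rho+\nabla\cdot\big(C_1\,\sigma u+C_2\,p+C_3\,\rho n+C_4\,\rho\delta u\big)=0,\label{eq:rho}\\[4pt]
\begin{split}
\rho\,\partial_tu&+E_1P\nabla\sigma+\rho P\big(F_1(u\cdot\nabla)n+F_2\nabla\cdot A+F_3\nabla\delta\big)+G_1\sigma n\\
&+\big(G_2A+G_3A^T+G_4\delta\big)p+\rho\big(H_2A+H_3A^T+H_4\delta\big)n=0
\end{split}\label{eq:u}
\end{gather}
on $\Omega$, where
\begin{align*}
C_1&=\av{rc}_q, & C_2&=\tfrac1{d-1}\av{(1-r^2)a}_q,\\
C_3&=\tfrac\kappa{d-1}\av{(1-r^2)b}_q, & C_4&=\kappa\big\langle r\big(\tfrac{1-r^2}{d-1}\,e+k\big)\big\rangle_q,\\
E_1&=\kappa^{-1}\av{a+c/r}_s, & F_1&=\av{b}_s,\\
F_2&=\av{\tau e/r}_s, & F_3&=2F_2+\av{k/r}_s,\\
G_1&=F_1+\kappa^{-1}\av{\tilde c-a}_s, & G_2&=G_3-2\kappa^{-1}\av{a}_s,\\
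G_3&=F_2+\kappa^{-1}\av{\tau\tilde a/r}_s, & G_4&=G_3+\av{k/r}_s,\\
H_2&=H_3-F_1+F_2, & H_3&=\av{\tau\tilde e+\tau\tilde b/r-re}_s,\\
H_4&=H_3+\av{re+\tilde k}_s.
\end{align*}
\end{theorem}

\subsection{Comments on the statement}
\label{sec:comments}

Ref.~\cite{DM} does not specify the convergence or the smoothness it requires. Its proof assumes an expansion $f^\eps=f_0+\eps f_1+\eps^2f_2+\mathcal O(\eps^3)$ which can be differentiated term by term. The hypothesis in (ii) asks only for the convergence of $f^\eps$ and its first derivatives, with no rate.

After substituting \eqref{eq:fields} and the definitions of $\tau$ and $\tilde\varphi$, the equations and the constants are those of Ref.~\cite{DM}, under the same names, apart from the following three points.

\smallskip
\emph{The coefficient $H_1$ is zero.} The direction equation of Ref.~\cite{DM} has the additional term $H_1\sigma p/\rho$, with $H_1=E_1$. The corrector is written there in terms of $\log\rho$, and
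\[
\rho\,\nabla^2\log\rho=\nabla^2\rho-\rho^{-1}\nabla\rho\otimes\nabla\rho .
\]
The last term is missing from the contributions of $T_1$ and $T_3$ in Ref.~\cite[Sec.~4.6.4]{DM}. Restoring it adds $-E_1\sigma p/\rho$, which cancels the $H_1$ term. The cancellation is forced: for a given field $u$, the corrector \eqref{eq:g} is linear in $\rho$, and so the limit equations must be linear in $\rho$ too. Since $E_1<0$ by the signs in Lemma~\ref{lem:six}, the two versions of the equation are compatible only where $\sigma p=0$.

\smallskip
\emph{The equations for $c$ and $k$.} Their right-hand sides are printed in Ref.~\cite{DM} with the weight $(1-r^2)^{(d-2)/2}$. The weight must be $(1-r^2)^{(d-3)/2}$, as in $\mu_0$. By Lemma~\ref{lem:sep}, this is what the problems on the sphere posed in Ref.~\cite[Sec.~4.5]{DM} give.

\smallskip
\emph{The noise intensity.} The constants printed in Ref.~\cite{DM} are those for $D=1$.

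\section{Proof of Theorem \ref{th:main}}
\label{sec:proof}

\subsection{Preliminaries: elliptic problems on the sphere}

Given $u\in\Sph$, we write $\omega=ru+w$, with $r=\omega\cdot u$ and $w=P\omega$. Unless we say otherwise, ``even'' and ``odd'' refer to the map $\omega\mapsto-\omega$. Let
\[
\Gamma_u^*\chi=M_u^{-1}\nabla_\omega\cdot(M_u\nabla_\omega\chi)=\Delta_\omega\chi+\kappa r\,u\cdot\nabla_\omega\chi .
\]
This is the adjoint of $\Gamma_u$ in $L^2(\Sph)$, and $\Gamma_u(M_u\chi)=M_u\Gamma_u^*\chi$. Both operators preserve parity.

An odd function $\chi$ has zero mean, and $M_u$ is bounded above and below by positive constants independent of $u$. Poincar\'e's inequality thus gives
\[
\|\chi\|_{L^2}^2\leq C\int M_u|\nabla_\omega\chi|^2\,d\omega=-C\int\chi\,\Gamma_u(M_u\chi)\,d\omega .
\]
By the Cauchy--Schwarz inequality, with another constant independent of $u$,
\begin{equation}\label{eq:coercive}
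\|\phi\|_{L^2(\Sph)}\leq C\|\Gamma_u\phi\|_{L^2(\Sph)}\qquad\text{for all odd }\phi\in C^2(\Sph).
\end{equation}

\begin{lemma}[Separation of variables]\label{lem:sep}
Let $\varphi$ be smooth on $[-1,1]$, and let $Y$ be a homogeneous polynomial of degree $m$ on $\{u\}^\perp$, with Euclidean Laplacian $\Delta Y$. Then
\[
\Gamma_u^*\big(\varphi(r)Y(w)\big)=(L_m\varphi)\,Y+\varphi\,\Delta Y .
\]
\end{lemma}

\begin{proof}
Regard $r$ and $w$ as independent coordinates on $\R^d$, and let $R=r\partial_r+w\cdot\nabla_w$. On the sphere,
\[
\Delta_\omega=\partial_r^2+\Delta_w-R(R+d-2),\qquad u\cdot\nabla_\omega=\partial_r-rR .
\]
On products $\varphi Y$, the operator $R$ acts as $r\partial_r+m$. Hence
\[
R(R+d-2)(\varphi Y)=\big[r^2\varphi''+(d+2m-1)r\varphi'+m(d+m-2)\varphi\big]Y
\]
and $(\partial_r-rR)(\varphi Y)=[(1-r^2)\varphi'-mr\varphi]Y$. Comparison with \eqref{eq:Lm} gives the formula.
\end{proof}

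\begin{lemma}[The auxiliary functions]\label{lem:six}
Equations \eqref{eq:six} have unique smooth solutions on $[-1,1]$ with $c$ and $k$ odd. The functions $a,b$ are even and nonpositive. The functions $h,c,e,k$ are odd, and nonpositive on $[0,1]$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sep} with $Y=1$ in dimension $d+2m$. It shows that $L_m\varphi=F$ is the equation
\[
(\Gamma_u^*-V_m)\chi=F(r)\qquad\text{on }\mathbb S^{d+2m-1}
\]
for $\chi=\varphi(r)$. The associated form $\int M_u(|\nabla_\omega\chi|^2+V_m\chi^2)\,d\omega$ is coercive on $H^1$ if $m\geq1$, because $V_m\geq1$. If $m=0$, it is coercive on odd functions. In that case $F$ is odd, so even test functions impose no condition on an odd $\chi$. The Lax--Milgram theorem and elliptic regularity give a unique smooth solution $\chi$, taken odd if $m=0$.

By uniqueness, $\chi$ has the parity of $F$ and is invariant under the orthogonal maps fixing $u$. Thus $\chi=\varphi(r)$. A smooth even function of one variable is a smooth function of its square \cite{Whitney}. So, near each pole, $\chi$ is a smooth function of $|w|^2=1-r^2$, and $\varphi$ is smooth up to $r=\pm1$.

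The signs follow from the weak maximum principle. We apply it on the whole sphere for $a$ and $b$. For $h,c,e$ and then $k$, we apply it on the hemisphere $\{r>0\}$, on whose boundary these functions vanish.
\end{proof}

\begin{remark}
Ref.~\cite{DM} defines the six functions as variational solutions in weighted spaces. These consist of the $\ell$ such that $\int(1-r^2)\mu_m\ell'^2\,dr<\infty$ and $\lambda\in L^2(-1,1)$, where $\lambda=\mu_m^{1/2}\ell$ if $m\geq1$, and $\lambda=\ell$ has zero mean if $m=0$. Our smooth solutions lie in these spaces. When $\mu_mL_m\varphi$ is integrated by parts against $\ell$, the boundary term is bounded by $C(1-r^2)^{1/2}|\lambda|$, which tends to zero along suitable sequences $r\to\pm1$. So they are variational solutions. Such solutions are unique, as one sees by testing a difference against itself. The two definitions therefore agree, once the exponent is corrected as in Section~\ref{sec:comments}.
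\end{remark}

\subsection{Convergence to an equilibrium}

We prove (i). Put $\rho=\int f\,d\omega$ and $u=u_f$. Along a subsequence, $Q_{f^\eps}\to Q_f$ almost everywhere. The leading eigenvalue being simple, $u^\eps\otimes u^\eps\to u\otimes u$ almost everywhere on $\{\rho>0\}$. Since $f=0$ elsewhere, dominated convergence gives $f^\eps u^\eps\otimes u^\eps\to f\,u\otimes u$ in $L^1_{\rm loc}$.

Using the first form of \eqref{eq:Gamma}, we can now pass to the limit in \eqref{eq:kin} in the sense of distributions. We obtain $\Gamma_uf=0$ on the sphere for almost every $(t,x)$. By elliptic regularity, $f$ is smooth in $\omega$. Testing against $f/M_u$ gives $\int M_u|\nabla_\omega(f/M_u)|^2\,d\omega=0$, that is, $f=\rho M_u$. \qed

\begin{remark}\label{rem:simple}
Under the convergence assumed in (ii), the leading eigenvalue of $Q_f$ is automatically simple where $\rho>0$. Indeed, at a fixed $(t,x)$, let $v$ be a limit point of $u^\eps$. Then $\Gamma_vf=0$, so $f=\rho M_v$. By symmetry, $Q_{M_v}$ is a multiple of $v\otimes v-\Id/d$. The multiple is positive, because $(\omega\cdot v)^2-1/d$ has zero mean and $M_v$ is a strictly increasing function of it.
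\end{remark}

\subsection{The odd part and the moment equations}

From now on, the assumptions of (ii) are in force. We need two explicit functions. The first is the GCI of Refs.~\cite{DFMT,DM},
\[
\psi_u(\omega)=h(r)\,w .
\]
It is even in $\omega$ and smooth in $(u,\omega)$. Lemma~\ref{lem:sep} gives $\Gamma_u^*\psi_u=rw$. Therefore, since $u^\eps$ is an eigenvector of $Q_{f^\eps}$,
\begin{equation}\label{eq:GCI}
\int(\Gamma_{u^\eps}f^\eps)\,\psi_{u^\eps}\,d\omega
=\int f^\eps\,(\omega\cdot u^\eps)\,P_{(u^\eps)^\perp}\omega\,d\omega
=P_{(u^\eps)^\perp}Q_{f^\eps}u^\eps=0 .
\end{equation}

The second is the corrector
\begin{equation}\label{eq:g}
g=M_u\Big[a\,w\cdot p+c\,\sigma+\kappa\rho\,\big(b\,w\cdot n+e\,w\cdot Aw+k\,\delta\big)\Big],
\end{equation}
where $a,b,c,e,k$ are evaluated at $r$. It is odd by Lemma~\ref{lem:six}. From $\T=r\,u\cdot\nabla+w\cdot\nabla$, $r=\omega\cdot u$ and $w=\omega-ru$, we get
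\begin{equation}\label{eq:rules}
\begin{aligned}
\T\rho&=r\sigma+w\cdot p, &\qquad \T u&=rn+A^Tw,\\
\T r&=r\,w\cdot n+w\cdot Aw, &\qquad P\,\T w&=-r\,\T u .
\end{aligned}
\end{equation}
We apply Lemma~\ref{lem:sep} to each term of $g$ and use \eqref{eq:six}. The term $e\,\Delta(w\cdot Aw)=2e\delta$ cancels with $\delta L_0k$, and there remains
\begin{equation}\label{eq:cell}
\Gamma_ug=M_u\big[w\cdot p+r\sigma+\kappa\rho\,(r^2\,w\cdot n+r\,w\cdot Aw)\big]
=M_u\big[\T\rho+\kappa\rho\,r\,\T r\big]=\T f .
\end{equation}

The next proposition takes the place of the Hilbert expansion.

\begin{proposition}[Moment equations]\label{prop:moments}
For $\Phi=1$ and for each component $\Phi$ of $\psi_u$, we have
\begin{equation}\label{eq:moments}
\int(\partial_tf+\T g)\,\Phi\,d\omega=0\qquad\text{on }\Omega .
\end{equation}
\end{proposition}

\begin{proof}
The left-hand side is continuous, and it vanishes in the interior of $\{\rho=0\}$, where $f=g=0$. It is thus enough to work on a closed ball contained in $\{\rho>0\}$. There, $Q_{f^\eps}\to Q_f$ in $C^1$. An eigenvector with simple eigenvalue depends smoothly on the matrix, so $u^\eps\to u$ in $C^1$ for a suitable choice of signs.

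Let $f^\eps_+$ and $f^\eps_-$ be the even and odd parts of $f^\eps$, and put $g^\eps=f^\eps_-/\eps$. The operator $\T$ reverses parity and $\Gamma_{u^\eps}$ preserves it. Hence the odd part of \eqref{eq:kin} reads
\[
\Gamma_{u^\eps}g^\eps=\T f^\eps_++\eps\,\partial_tf^\eps_- .
\]
Since $f$ is even, the right-hand side tends to $\T f$ in $L^2(\Sph)$. So does $\Gamma_{u^\eps}g$, by \eqref{eq:cell} and the smoothness of $g$ in $\omega$. Then \eqref{eq:coercive} gives, uniformly on the ball,
\[
\|g^\eps-g\|_{L^2(\Sph)}\leq C\,\|\Gamma_{u^\eps}g^\eps-\Gamma_{u^\eps}g\|_{L^2(\Sph)}\longrightarrow0 .
\]

Now let $\Phi^\eps$ be $1$ or a component of $\psi_{u^\eps}$, and integrate \eqref{eq:kin} against it. The collision term vanishes, by its divergence form or by \eqref{eq:GCI}. The term $\T f^\eps_+$ does not contribute, because it is odd and $\Phi^\eps$ is even. Dividing by $\eps^2$, we find the exact identity
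\[
0=\int(\partial_tf^\eps+\T g^\eps)\,\Phi^\eps\,d\omega
=\int\big(\Phi^\eps\partial_tf^\eps-g^\eps\,\T\Phi^\eps\big)\,d\omega+\nabla\cdot\int\omega\,g^\eps\Phi^\eps\,d\omega .
\]
As $\Phi^\eps\to\Phi$ in $C^1$, both integrals on the right converge uniformly. This gives \eqref{eq:moments} in the sense of distributions, and pointwise by continuity.
\end{proof}

It remains to evaluate the integrals in \eqref{eq:moments}.

\subsection{Equation for the density}

At a given point $(t,x)$, choose orthonormal coordinates whose last axis is $u(t,x)$. Greek indices run from $1$ to $d-1$. Under the measure $M_u\,d\omega$, the variable $r$ has density proportional to $\mu_0$. For fixed $r$, the vector $w$ is uniformly distributed on the sphere of radius $\sqrt{1-r^2}$ in $\{u\}^\perp$. Denote the average over that sphere by a bar. Monomials of odd degree in $w$ have zero average, and
\begin{equation}\label{eq:iso}
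\overline{w_\alpha w_\beta}=\frac{1-r^2}{d-1}P_{\alpha\beta},\qquad
\overline{w_\alpha w_\beta w_\gamma w_\eta}=\frac{1-r^2}{d-1}\,\tau\,
\big(P_{\alpha\beta}P_{\gamma\eta}+P_{\alpha\gamma}P_{\beta\eta}+P_{\alpha\eta}P_{\beta\gamma}\big).
\end{equation}
Indeed, by orthogonal invariance, $\overline{(w\cdot\xi)^2}$ and $\overline{(w\cdot\xi)^4}$ are multiples of $|P\xi|^2$ and $|P\xi|^4$. Polarisation gives the form of the two tensors, and taking traces gives the factors. This includes the case $d=2$.

With $\Phi=1$, Eq.~\eqref{eq:moments} reads $\partial_t\rho+\nabla\cdot\int(ru+w)\,g\,d\omega=0$. By \eqref{eq:g} and the first formula in \eqref{eq:iso},
\[
\int r\,g\,d\omega=C_1\sigma+C_4\,\rho\delta,\qquad \int w\,g\,d\omega=C_2\,p+C_3\,\rho n .
\]
This proves \eqref{eq:rho}.

\subsection{Equation for the mean direction}

We shall use two identities which express the symmetry of second derivatives.

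\begin{lemma}\label{lem:comm}
In the coordinates above, at the given point,
\begin{align}
P(u\cdot\nabla)p&=P\nabla\sigma-Ap-\sigma n,\label{eq:comm1}\\
\partial_\alpha A_{\alpha\beta}+\partial_\alpha A_{\beta\alpha}+\partial_\beta A_{\alpha\alpha}
&=(\nabla\cdot A+2\nabla\delta+An)_\beta .\label{eq:comm2}
\end{align}
\end{lemma}

\begin{proof}
From $p=\nabla\rho-\sigma u$ we get $P(u\cdot\nabla)p=P(\nabla^2\rho)u-\sigma n$. From $\sigma=u\cdot\nabla\rho$ we get $P\nabla\sigma=P(\nabla^2\rho)u+Ap$. This proves \eqref{eq:comm1}.

Differentiating $u_jA_{jl}=0$ gives $\partial_iA_{dl}=-(\partial_iu_j)A_{jl}$. In particular, $\partial_dA_{d\beta}=-(A^Tn)_\beta$ and $\partial_\beta A_{dd}=0$, where the index $d$ is not summed. Hence
\[
\partial_\alpha A_{\alpha\beta}=(\nabla\cdot A+A^Tn)_\beta,\qquad \partial_\beta A_{\alpha\alpha}=\partial_\beta\delta .
\]
Next, $A_{jl}=\partial_ju_l-u_jn_l$, and $u_\alpha=0$ at the given point. Therefore
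\[
\partial_\alpha A_{\beta\alpha}-\partial_\beta A_{\alpha\alpha}
=(\partial_\beta u_\alpha-\partial_\alpha u_\beta)\,n_\alpha=(An-A^Tn)_\beta .
\]
These three relations give \eqref{eq:comm2}.
\end{proof}

By Lemma~\ref{lem:six}, $rh=-|rh|$, and $h$ is not identically zero. We may thus normalise the moment against the GCI by setting
\[
\Pi(F)=(d-1)\,\frac{\int F\,\psi_u\,M_u\,d\omega}{\int rh\,(1-r^2)\,M_u\,d\omega}.
\]
If $F$ is even in $w$, then $\Pi(F)=0$. For a function $\varphi(r)$, a vector $\xi$ and a tensor $B$, Eq.~\eqref{eq:iso} gives
\begin{equation}\label{eq:Pi}
\begin{aligned}
\Pi(\varphi\,w\cdot\xi)&=\av{\varphi/r}_s\,P\xi,\\
\Pi(\varphi\,B_{ijl}w_iw_jw_l)_\beta&=\av{\tau\varphi/r}_s\,\big(B_{\alpha\alpha\beta}+B_{\alpha\beta\alpha}+B_{\beta\alpha\alpha}\big),\\
\Pi\big(\varphi\,(w\cdot\xi)(w\cdot Aw)\big)&=\av{\tau\varphi/r}_s\,S\xi,\qquad S:=A+A^T+\delta P .
\end{aligned}
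\end{equation}
The third line is the second one with $B_{ijl}=\xi_iA_{jl}$. Since $\partial_tf=M_u(\partial_t\rho+\kappa\rho\,r\,w\cdot\partial_tu)$, Eq.~\eqref{eq:moments} for $\psi_u$ becomes
\begin{equation}\label{eq:u-compact}
\rho\,\partial_tu+\kappa^{-1}\Pi\big(M_u^{-1}\T g\big)=0 .
\end{equation}

The corrector is a sum of five terms of the form $M_u\varphi(r)X$, and for each of them
\[
M_u^{-1}\T(M_u\varphi X)=\tilde\varphi\,X\,\T r+\varphi\,\T X .
\]
Only the parts which are odd in $w$ matter. We write $\simeq$ for equality up to terms even in $w$. For a vector field $\xi$ orthogonal to $u$, the rules \eqref{eq:rules} and \eqref{eq:transverse} give
\begin{align*}
\T(w\cdot\xi)&=w\cdot\T\xi-r\,(rn+A^Tw)\cdot\xi\ \simeq\ r\,w\cdot\big((u\cdot\nabla)\xi-A\xi\big),\\
\T(w\cdot Aw)&=w\cdot(\T A)w-r\,(rn+A^Tw)\cdot(A+A^T)w\\
&\simeq\ w_iw_jw_l\,\partial_iA_{jl}-r^2\,w\cdot(A+A^T)n .
\end{align*}
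We obtain the following table, in whose first line we have used \eqref{eq:comm1}.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
\varphi & X & X\,\T r\simeq & \T X\simeq\\ \hline
a & w\cdot p & (w\cdot p)(w\cdot Aw) & r\,w\cdot(\nabla\sigma-2Ap-\sigma n)\\
c & \sigma & r\sigma\,w\cdot n & w\cdot\nabla\sigma\\
\kappa b & \rho\,w\cdot n & \rho\,(w\cdot n)(w\cdot Aw) & r\,w\cdot\big(\sigma n+\rho(u\cdot\nabla)n-\rho An\big)\\
\kappa e & \rho\,w\cdot Aw & r\rho\,(w\cdot n)(w\cdot Aw) &
(w\cdot p)(w\cdot Aw)+\rho\,w_iw_jw_l\partial_iA_{jl}-r^2\rho\,w\cdot(A+A^T)n\\
\kappa k & \rho\delta & r\rho\delta\,w\cdot n & w\cdot(\delta p+\rho\nabla\delta)
\end{array}
\]
We apply \eqref{eq:Pi} to each entry, using \eqref{eq:comm2} for $B_{ijl}=\partial_iA_{jl}$. With one line for each line of the table, Eq.~\eqref{eq:u-compact} becomes
\begin{align*}
-\rho\,\partial_tu={}&\kappa^{-1}\av{\tau\tilde a/r}_s\,Sp+\kappa^{-1}\av{a}_s\,(P\nabla\sigma-2Ap-\sigma n)\\
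&+\kappa^{-1}\av{\tilde c}_s\,\sigma n+\kappa^{-1}\av{c/r}_s\,P\nabla\sigma\\
&+\av{\tau\tilde b/r}_s\,\rho Sn+\av{b}_s\,\big(\sigma n+\rho P(u\cdot\nabla)n-\rho An\big)\\
&+\av{\tau\tilde e}_s\,\rho Sn+\av{\tau e/r}_s\,\big(Sp+\rho P(\nabla\cdot A+2\nabla\delta)+\rho An\big)-\av{re}_s\,\rho(A+A^T)n\\
&+\av{\tilde k}_s\,\rho\delta n+\av{k/r}_s\,(\delta p+\rho P\nabla\delta).
\end{align*}
Substituting $S=A+A^T+\delta P$ gives \eqref{eq:u}, with the constants stated in the theorem. The proof of Theorem~\ref{th:main} is complete. \qed

\section{Summary and outlook}
\label{sec:summary}

The cross-diffusion system follows from two facts: the collision operator with frozen direction is invertible on odd functions, and the constants and the GCI are even. They lead to the moment equations \eqref{eq:moments}, of which \eqref{eq:rho} and \eqref{eq:u} are the expanded form. The same approach may be of use for other diffusion limits in which transport is odd in the orientation and the interaction is even. Like the theorem of Ref.~\cite{DM}, our result identifies the limit of a convergent family of kinetic solutions. It does not establish that convergence, or the well-posedness of the limit system. The linearity of the corrected system in $\rho$ may help with both questions.

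\end{document}
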